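\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\PI}{\mathsf{PI}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\mybox}[1]{\medskip\noindent\fbox{\parbox{0.98\textwidth}{#1}}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Expander Flows Are Weaker than Triangle Inequalities:\\
A Nearly Optimal Separation for Sparsest Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two semidefinite programs give $O(\sqrt{\log n})$-approximations to {\sc sparsest cut}:
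the Goemans--Linial relaxation, and the expander flow program on which the fast
algorithms are built. Sherman asked in 2009 whether a dual solution of the second can
always be rounded to a solution of the first. We show that it cannot, by nearly the
largest possible factor. There are $4$-regular graphs on which the Goemans--Linial
relaxation is accurate to within a constant, while the best expander flow is too small by
a factor of $\Omega(\sqrt{\log n/\log\log n})$. The construction hides the straight lines
of a high-dimensional torus behind randomly labelled expanders, where eigenvalues can see
them but flows cannot follow them.

We also show that chaining the matchings found along $T\ge\log n$ directions cannot
guarantee an approximation better than $\Omega(\log n/(\log\log n\sqrt{\log T}))$.
Sherman's tradeoff between accuracy and the number of max-flows is therefore optimal for
that method, up to a factor of $O(\log\log n)$.
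\end{abstract}

\section{Introduction}
Let $G$ be an undirected graph on $n$ vertices with capacities $G_{xy}$ and Laplacian
$\L_G$. The {\sc sparsest cut} problem asks for the \emph{edge expansion}
\[ h(G)=\min_{0<|S|\le n/2}\frac{1}{|S|}\sum_{x\in S,\,y\notin S}G_{xy}. \]
An approximation algorithm must find a cut and also argue that no cut is much sparser.
This paper compares the known ways of making that argument.

The two classical lower bounds on $h(G)$ use eigenvalues and flows. The discrete Cheeger
inequality gives $\lambda_2(\L_G)/2\le h(G)\le\sqrt{2\Delta\lambda_2(\L_G)}$ when $G$ has
maximum degree $\Delta$ \cite{Alon}. Routing a complete graph in $G$ determines $h(G)$ to
within $O(\log n)$ \cite{LR}. Arora, Rao, and Vazirani \cite{ARV} improved the factor to
$O(\sqrt{\log n})$ in two ways. The first uses the Goemans--Linial relaxation, which
embeds the vertices in Euclidean space so that the \emph{squared} distances obey all
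triangle inequalities. We write $\GL(G)$ for its value. The second uses an \emph{expander
flow}, which routes some demand graph $D$ in $G$ and then bounds the second eigenvalue of
$D$. The best bound of this kind is
\begin{equation}\label{SDP}
\EF(G)=\max\{\lambda_2(\L_D)\ :\ D\text{ is routable in }G\}.
\end{equation}
With the normalizations of section \ref{FLOWS}, their results read
\begin{equation}\label{sandwich}
\EF(G)\ \le\ \GL(G)\ \le\ 2h(G)\ \le\ O(\sqrt{\log n})\,\EF(G).
\end{equation}

Expander flows turned out to be the route to speed. They underlie the $\tilde O(n^2)$-time
algorithm of Arora, Hazan, and Kale \cite{AHK}, the cut-matching game \cite{KRV,OSVV}, and
the primal-dual algorithms of Arora and Kale \cite{AK}. Sherman \cite{Sherman} obtained an
$O(\sqrt{\log(n)/\eps})$-approximation from $n^\eps\log^{O(1)}n$ max-flows by chaining
together matchings found along random directions. Chaining was later simplified by
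Kolmogorov \cite{Kol} and carried to directed graphs by Lau, Tung, and Wang \cite{LTW}.

It has remained unclear whether anything is lost in passing from $\GL$ to $\EF$. Sherman's
paper closes with two questions on this point. Are integrality gaps easier to construct
for \eqref{SDP}? And can an embedding for the dual of \eqref{SDP} always be rounded to one
that satisfies the triangle inequalities? Work on integrality gaps has since advanced from
$\Omega(\log\log n)$ \cite{DKSV} to $\exp(\Omega(\sqrt{\log\log n}))$ \cite{KM}, and a
recent preprint reaches $\Omega(\sqrt{\log n}/(\log\log n)^3)$ \cite{OpenAI}. Those bounds
are for $\GL$, so they apply to both programs and do not tell them apart. The closest
separation we know is due to Lee and Moharrami \cite{LM}. They showed that allowing
constant slack in the inequalities along all sequences of points can cost a power of
$\log n$. Their example concerns worst-case distortion, and so speaks to general demands
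and not to $h(G)$.

\subsection{This Paper.}
We show that almost the whole factor in \eqref{sandwich} can fall between its first two
terms.
\begin{theorem}\label{main}
For infinitely many $n$ there is a $4$-regular graph $G$ on $n$ vertices with
\[ \GL(G)=\Theta(h(G))\qquad\text{and}\qquad
\EF(G)\le O\!\left(\sqrt{\frac{\log\log n}{\log n}}\right)\GL(G). \]
\end{theorem}
This answers both questions. No rounding is possible, and by \eqref{sandwich} the loss we
exhibit is optimal up to $O(\sqrt{\log\log n})$. The same graphs give a short proof of an
$\Omega(\sqrt{\log n/\log\log n})$ integrality gap for \eqref{SDP}. The separation also
holds for the intermediate relaxation of Arora and Kale, which keeps the inequalities
along paths of $G$. Kolmogorov \cite{Kol} had noted that this relaxation may be looser
than $\GL$.

Our second result concerns the cost of finding an expander flow. Sherman proved that the
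cut-matching game cannot beat $\Omega(\log n/\log\log n)$ when expansion is certified by
the eigenvalue of the union of the matchings, and Spalding-Jamieson \cite{SJ} recently
matched that bound. Chaining escapes it by re-routing flow along the matchings. Theorem
\ref{lower} shows that chaining over $n^\eps$ directions cannot beat
$\Omega(\sqrt{\log(n)/\eps}/\log\log n)$.

Both results are lower bounds on methods. We do not improve the approximation ratio or the
running time for {\sc sparsest cut}, and each bound leaves a doubly logarithmic factor
open.

Section \ref{FLOWS} defines the relaxations, explains the construction, and states our
main technical result, theorem \ref{technical}. Section \ref{GRAPH} builds the graph and
proves that triangle inequalities certify its expansion. Section \ref{PROOF} proves that
flows do not. The bound for chaining is in section \ref{CHAIN}, and section
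\ref{CONCLUSION} lists what remains open.

\section{\label{FLOWS}Expander Flows and Triangle Inequalities}
A demand graph $D$ is \emph{routable} in $G$ if there is a multicommodity flow that sends
$D_{xy}$ units between each pair $x,y$ and respects the capacities of $G$. For an embedding
$V=(\v_x)$ with centroid $\bar\v$, write
\[ \En_G(V)=\sum_{x<y}G_{xy}\|\v_x-\v_y\|^2,\qquad
\Var(V)=\sum_x\|\v_x-\bar\v\|^2=\frac1n\sum_{x<y}\|\v_x-\v_y\|^2 . \]
We use the same notation for real-valued functions. The minimum of $\En_G(V)/\Var(V)$
over all non-constant embeddings is $\lambda_2(\L_G)$. The \emph{path inequality} for a
sequence $x_0,\ldots,x_k$ of distinct vertices is
\begin{equation}\label{path}
\|\v_{x_0}-\v_{x_k}\|^2\le\sum_{i=1}^k\|\v_{x_{i-1}}-\v_{x_i}\|^2 .
\end{equation}
The value $\GL(G)$ is the minimum of $\En_G(V)/\Var(V)$ subject to \eqref{path} for every
sequence, or equivalently for every triple. Let $\PI(G)$ be the minimum subject to
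\eqref{path} only for sequences that are paths in $G$.

\begin{lemma}\label{basic}
For every $G$ we have $\lambda_2(\L_G)\le\EF(G)\le\PI(G)\le\GL(G)\le2h(G)$. Moreover, if
$\L_{G'}\preceq C\L_G$, then $\GL(G')\le C\,\GL(G)$.
\end{lemma}
\begin{proof}
The first inequality holds because $G$ is routable in itself. For the second, let $V$ be
feasible for $\PI(G)$ and let $D$ be routable in $G$. Summing \eqref{path} over the
flowpaths, weighted by their flow, gives $\En_D(V)\le\En_G(V)$. Also
$\En_D(V)\ge\lambda_2(\L_D)\Var(V)$. The third inequality holds because $\GL$ has more
constraints. For the fourth, the indicator of a set $S$ with $|S|\le n/2$ satisfies
\eqref{path} and has variance at least $|S|/2$. Finally, the feasible set of $\GL$ does
not depend on the graph, and $\L_{G'}\preceq C\L_G$ implies $\En_{G'}(V)\le C\,\En_G(V)$
for every $V$.
\end{proof}

The last statement is the source of the separation. The value $\GL(G)$ depends on $G$ only
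through its quadratic form, while a flow has to travel along the actual edges.

\subsection{Using Straight Lines}
Consider the torus $\Z_q^d$ with $d=q^2$, and join each $x$ to $x+s$ for every sign vector
$s\in\{\pm1\}^d$. Scale the capacities so that the degrees are constant. A random walk
needs about $q^2$ steps to get far from its start, and accordingly $\lambda_2$ is about
$1/q^2$. The expansion is about $1/q$, so Cheeger's inequality is tight here.

A flow does better than a random walk by repeating the same step $s$, which takes it
across the torus in $q$ steps. These straight lines form an expander flow of value
$\Omega(1/q)$. The same contrast between diffusive and straight-line motion is what lets a
lifted Markov chain mix faster than a reversible one \cite{DHN,CLP}.

\subsection{Hiding the Lines}
We now replace each vertex of the torus by a constant-degree expander, with one
\emph{port} for each incident edge. This is the replacement product (see \cite{RVW}),
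except that the ports are placed at random, independently at each vertex.

To continue in a straight line, a path must cross the expander from port $-s$ to port $s$.
Adding a direct edge for every such pair changes the quadratic form by only a constant
factor. So the lines remain available to $\GL$.

They are not available to a flow. Each step of a path now offers only a constant number of
choices, and each choice leads to a fresh random direction in $d$ dimensions. A random walk
of $k\le d$ steps moves a distance of about $\sqrt{kd}$, and it exceeds a large multiple of
this with probability $e^{-\Omega(d)}$. Only $2^{O(d)}$ paths of that length leave a given
vertex. So from almost every vertex, \emph{every} path is as slow as a random walk, up to a
constant factor.

\subsection{Results.}
The following theorem makes this precise.
\begin{theorem}\label{technical}
Let $q$ be a sufficiently large prime, let $d=q^2$, and let $n=(2q)^d$. There is a
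$4$-regular graph $G$ on $n$ vertices, and a multigraph $G'$ obtained from $G$ by adding a
perfect matching, such that:
\begin{enumerate}
\item\label{close} $\L_G\preceq\L_{G'}\preceq13\,\L_G$ and $h(G)\le3/q$;
\item\label{lines} $\EF(G')\ge1/(78q)$;
\item\label{slow} $\PI(G)\le4000/q^2$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of theorem \ref{main}]
By lemma \ref{basic} and parts \ref{close} and \ref{lines},
\[ \frac6q\ \ge\ 2h(G)\ \ge\ \GL(G)\ \ge\ \frac{\GL(G')}{13}\ \ge\ \frac{\EF(G')}{13}\ \ge\
\frac{1}{1014\,q}. \]
By part \ref{slow}, $\EF(G)\le\PI(G)=O(1/q^2)$. Since $\log n=q^2\log(2q)$, we have
$q=\Theta(\sqrt{\log n/\log\log n})$.
\end{proof}

We note three consequences. First, a solution to the dual of \eqref{SDP} consists of an
embedding together with edge lengths whose shortest-path distances dominate the squared
distances. The embedding of part \ref{slow}, with lengths $\|\v_x-\v_y\|^2$, is such a
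solution of value $O(1/q^2)$. Every embedding that satisfies the triangle inequalities has
value $\Omega(1/q)$, so any rounding loses a factor of $\Omega(q)$.

Second, Cheeger's inequality gives $\lambda_2(\L_G)=\Omega(1/q^2)$. On these graphs,
therefore, the best expander flow improves on the eigenvalue bound by only a constant
factor.

Third, $G$ is a constant-factor spectral sparsifier of $G'$, yet $\EF(G')/\EF(G)=\Omega(q)$.
By \eqref{sandwich}, two graphs whose cuts agree up to a constant factor can differ in
$\EF$ by at most $O(\sqrt{\log n})$, so this too is nearly extremal.

\section{\label{GRAPH}The Graph}
Put $N=2^d$. For every sufficiently large even $N$ there is a simple $3$-regular graph $X$
on $N$ vertices with $\lambda_2(\L_X)\ge1/6$. This follows from Friedman's theorem
\cite{Friedman} that a random $3$-regular graph has $\lambda_2\ge3-2\sqrt2-o(1)$ with
probability $1-o(1)$. Fix such an $X$.

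\mybox{
\texttt{Construct}$(q)$:
\begin{itemize}
\item The vertices are the pairs $(x,s)\in\Z_q^d\times\{\pm1\}^d$. We call $s$ the
\emph{label} of $(x,s)$. The $N$ vertices with a given $x$ form the \emph{cloud} of $x$.
\item Join each $(x,s)$ to $(x+s,-s)$ by a \emph{torus edge}.
\item For each $x$ independently, pick a uniformly random bijection from the cloud of $x$
to the vertices of $X$. Join two vertices of the cloud by a \emph{cloud edge} if their
images are adjacent. The graph so far is $G$.
\item To obtain $G'$, also join each $(x,s)$ to $(x,-s)$ by a \emph{straight edge}.
\end{itemize}
}

All edges have unit capacity. The torus edges form a perfect matching between vertices of
different clouds, so $G$ is simple and $4$-regular. The straight edges form a second
perfect matching. Parts \ref{close} and \ref{lines} of theorem \ref{technical} hold for
every choice of the bijections, and we prove them in this section.

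For a real function $f$ on the vertices, let $m(x)$ be its mean on the cloud of $x$. Set
\[ a(x,s)=f(x,s)-m(x),\qquad W=\sum_{x,s}a(x,s)^2 . \]
Let $\En_{\rm cloud}(f)$ be the contribution of the cloud edges to $\En_G(f)$. Each cloud
is a copy of $X$, so
\begin{equation}\label{cloud}
W\le6\,\En_{\rm cloud}(f).
\end{equation}

\begin{lemma}\label{spectral}
We have $\L_G\preceq\L_{G'}\preceq13\,\L_G$ and $h(G)\le3/q$.
\end{lemma}
\begin{proof}
The straight edge from $(x,s)$ to $(x,-s)$ contributes at most $2a(x,s)^2+2a(x,-s)^2$ to
$\En_{G'}(f)$. These edges form a matching, so by \eqref{cloud} they contribute at most
$2W\le12\,\En_G(f)$ in total. This proves the first claim.

For the second, let $S$ consist of the vertices with $x_1\in\{1,\ldots,(q-1)/2\}$. Then
$n/3\le|S|\le n/2$. The edges leaving $S$ are the torus edges at vertices with
$(x_1,s_1)=(1,-1)$ or $(x_1,s_1)=((q-1)/2,+1)$. There are $n/q$ of these.
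\end{proof}

\subsection{Finding a Flow}
The flow in $G'$ moves for a random time in a random direction. We first check that such a
move mixes the torus. Below, $s$ is uniform in $\{\pm1\}^d$ and $t$ is uniform in
$\{0,\ldots,q-1\}$.
\begin{lemma}\label{fourier}
Every $m:\Z_q^d\to\R$ satisfies $\sum_x\E_{s,t}\,(m(x)-m(x+ts))^2\ge\Var(m)/2$.
\end{lemma}
\begin{proof}
Expand $m$ in the orthonormal basis of characters. The left side equals
\[ 2\sum_{\xi\ne0}(1-\rho_\xi)\,|\hat m(\xi)|^2,\qquad\text{where}\quad
\rho_\xi=\E_t\prod_{j=1}^d\cos(2\pi t\xi_j/q). \]
Given $\xi\ne0$, choose $j$ with $\xi_j\ne0$. Since $q$ is an odd prime,
$\E_t\cos^2(2\pi t\xi_j/q)=1/2$. Hence
$|\rho_\xi|\le\E_t|\cos(2\pi t\xi_j/q)|\le1/\sqrt2$. The lemma follows because
$2-\sqrt2>1/2$ and $\sum_{\xi\ne0}|\hat m(\xi)|^2=\Var(m)$.
\end{proof}

\begin{lemma}\label{flow}
We have $\EF(G')\ge1/(78q)$.
\end{lemma}
\begin{proof}
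Define a demand graph $D$ as follows. It has one unit of demand for each cloud edge. In
addition, for every vertex $(x,s)$ and every $t\in\{1,\ldots,q-1\}$, it has $1/q$ units
between $(x,s)$ and $(x+ts,s)$.

Route each demand of the first kind on its own edge. Route each demand of the second kind
by repeating $t$ times the two-edge move
\[ (y,s)\ \longrightarrow\ (y+s,-s)\ \longrightarrow\ (y+s,s), \]
which uses a torus edge followed by a straight edge. Every such edge is used by demands in
exactly two directions, $s$ and $-s$. For each direction and each $t$, it is used by $t$
demands. Its load is therefore $2\sum_{t<q}t/q=q-1$, and so $D/q$ is routable in $G'$.

It remains to show that $\lambda_2(\L_D)\ge1/78$. For a function $f$, we have
$\En_D(f)=\En_{\rm cloud}(f)+B$, where
\[ B=\sum_{x,s}\E_t\,(f(x,s)-f(x+ts,s))^2 . \]
By the Cauchy--Schwarz inequality,
\[ (m(x)-m(x+ts))^2\le3a(x,s)^2+3(f(x,s)-f(x+ts,s))^2+3a(x+ts,s)^2 . \]
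Sum over $x$ and $s$, average over $t$, and apply lemma \ref{fourier}. This gives
$N\,\Var(m)/2\le6W+3B$. Together with \eqref{cloud},
\[ \Var(f)=W+N\,\Var(m)\le13W+6B\le78\,\En_D(f).\qedhere \]
\end{proof}

\section{\label{PROOF}Proof of Theorem \ref{technical}}
Lemmas \ref{spectral} and \ref{flow} give parts \ref{close} and \ref{lines}. For part
\ref{slow} we show that almost no path of $G$ outruns a random walk, and then we build an
embedding that tolerates the few that do.

\subsection{Definitions}
Throughout this section, paths are directed and have distinct vertices. The
\emph{displacement} $z(p)\in\Z^d$ of a path $p$ is the sum of the labels of the vertices
that $p$ leaves along a torus edge. If $p$ starts in the cloud of $x$, then it ends in the
cloud of $x+z(p)\bmod q$.
\begin{defn}
A path $p$ with $k$ edges is \textbf{fast} if $k\le d$ and $\|z(p)\|^2>20kd$.
\end{defn}
Since $\|z(p)\|^2\le k^2d$, a fast path has more than $20$ edges. In particular it has an
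interior vertex.

\subsection{Counting Fast Paths}
We need a standard tail bound, whose proof we include.
\begin{lemma}\label{tail}
Let $z$ be a sum of at most $k$ independent uniform vectors from $\{\pm1\}^d$, where
$k\ge1$. Then $\Pr[\|z\|^2>20kd]\le2^{d/2}e^{-5d}$.
\end{lemma}
\begin{proof}
Let $g$ be a standard normal variable independent of $z$. Using
$\cosh\lambda\le e^{\lambda^2/2}$, each coordinate of $z$ satisfies
\[ \E\,e^{z_j^2/(4k)}=\E\,e^{gz_j/\sqrt{2k}}\le\E\,e^{g^2/4}=\sqrt2 . \]
The coordinates are independent, so $\E\,e^{\|z\|^2/(4k)}\le2^{d/2}$. Now apply Markov's
inequality.
\end{proof}

\begin{lemma}\label{count}
The expected number of fast paths in $G$ is at most $2n\cdot20^{-d}$.
\end{lemma}
\begin{proof}
Fix $k\le d$. The \emph{pattern} of a path with $k$ edges records which of its steps use
cloud edges and which use torus edges. The torus edges form a matching, so no two
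consecutive steps use them. Fix a pattern with this property, and let $r$ be its number of
cloud steps.

A \emph{candidate} for the pattern consists of a starting vertex and a new label for each
cloud step. There are $nN^r$ candidates. Each determines a sequence of vertices and a
displacement, and neither depends on the random bijections. Every path of $G$ with this
pattern arises from exactly one candidate.

We first count the candidates with large displacement. Choose a candidate uniformly at
random, so that its starting label and its $r$ new labels are independent and uniform. A
torus step adds the current label to the displacement. That label is the starting label if
the step comes first, and otherwise it is the label chosen at the preceding cloud step.
Different torus steps thus use different members of this independent family. By lemma
\ref{tail}, at most a $2^{d/2}e^{-5d}$ fraction of the candidates have $\|z\|^2>20kd$.

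Next fix a candidate whose vertices are distinct. We bound the probability that it is a
path of $G$. Reveal the images of its vertices in $X$ one at a time, in order. Given the
earlier images, each new image is uniform among the at least $N-k$ positions not yet used
by its cloud. At a cloud step, it must be one of the three neighbors of the previous image.
Since $k\le d\le N/4$, this has conditional probability at most $3/(N-k)\le4/N$. So the
candidate is a path with probability at most $(4/N)^r$.

The expected number of fast paths with this pattern is therefore at most
$n\,4^r\,2^{d/2}e^{-5d}$. The sum of $4^r$ over all patterns of length $k$ is at most
$5^k$. Summing over $k\le d$ gives the bound
\[ 2n\,\bigl(5\sqrt2\,e^{-5}\bigr)^d\le2n\cdot20^{-d}.\qedhere \]
\end{proof}

From now on, fix bijections for which $G$ has at most $2n\cdot20^{-d}$ fast paths.
\emph{Mark} one interior vertex of each fast path.

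\subsection{The Embedding}
Embed the torus in $\mathbb{C}^d=\R^{2d}$ by
\[ \varphi(x)=\frac1{\sqrt d}\bigl(e^{2\pi ix_1/q},\ldots,e^{2\pi ix_d/q}\bigr). \]
These are unit vectors with mean zero. Since $q^2=d$, every $z\in\Z^d$ satisfies
\begin{equation}\label{lip}
\|\varphi(x)-\varphi(x+z)\|^2\le\min\left\{4,\ \frac{4\pi^2\|z\|^2}{d^2}\right\}.
\end{equation}
For a vertex $b=(x,s)$, write $\varphi_b=\varphi(x)$. We repair the path inequalities by the
familiar device of giving each vertex a small private coordinate. Set
\[ c_b=\frac{800}{d}+\begin{cases}4&\text{if $b$ is marked,}\\0&\text{otherwise,}\end{cases}
\qquad\qquad \v_b=\bigl(\varphi_b,\ \sqrt{c_b}\,\mathbf e_b\bigr), \]
where the $\mathbf e_b$ are the standard basis vectors of $\R^n$. For distinct vertices
$b$ and $b'$,
\begin{equation}\label{dist}
\|\v_b-\v_{b'}\|^2=\|\varphi_b-\varphi_{b'}\|^2+c_b+c_{b'} .
\end{equation}

\begin{lemma}\label{feasible}
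The embedding $V=(\v_b)$ satisfies \eqref{path} for every path of $G$.
\end{lemma}
\begin{proof}
Let $p=b_0,\ldots,b_k$ be a path. The case $k=1$ is trivial, so assume $k\ge2$. By
\eqref{dist}, the right side of \eqref{path} is at least
$c_{b_0}+c_{b_k}+2\sum_{0<i<k}c_{b_i}$. It therefore suffices to prove
\begin{equation}\label{goal}
\|\varphi_{b_0}-\varphi_{b_k}\|^2\le2\sum_{0<i<k}c_{b_i}.
\end{equation}
The right side of \eqref{goal} is at least $1600(k-1)/d\ge800k/d$. There are three cases.
\begin{itemize}
\item If $k>d$, the right side exceeds $4$, and \eqref{goal} follows from \eqref{lip}.
\item If $p$ is fast, it has a marked interior vertex, and again the right side exceeds $4$.
\item Otherwise $\|z(p)\|^2\le20kd$. By \eqref{lip}, the left side is at most
$80\pi^2k/d\le800k/d$.\qedhere
\end{itemize}
\end{proof}

To finish the proof of theorem \ref{technical}, we evaluate $V$. The coordinates given by
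$\varphi$ alone have variance $n$, so $\Var(V)\ge n$. The map $\varphi$ is constant on
clouds, and by \eqref{lip} each of the $n/2$ torus edges has
$\|\varphi_b-\varphi_{b'}\|^2\le40/d$. Since $G$ is $4$-regular, \eqref{dist} gives
\[ \En_G(V)\le\frac{20n}{d}+4\sum_bc_b
\le\frac{20n}{d}+\frac{3200n}{d}+32n\cdot20^{-d}\le\frac{4000n}{d}. \]
By lemma \ref{feasible}, $\PI(G)\le4000/d=4000/q^2$. \qed

\section{\label{CHAIN}Lower-bound for Matching Chaining}
The flow player in Sherman's algorithm is given an embedding $V$. It must route demands $D$
with a large \emph{payoff}
\[ \Phi(V,D)=\En_D(V)/\Var(V). \]
Since $\lambda_2(\L_D)\le\Phi(V,D)$, a large payoff is necessary for a good expander flow.
For each direction it tries, the player obtains a routable matching from a max-flow. The
chaining argument uses only the following properties of these matchings, which go back to
\cite{ARV}.

\begin{defn}[\cite{Sherman}]
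Let $V$ be an embedding in $\R^d$. A family of directed matchings $M(\u)$, indexed by
$\u\in\R^d$, is a $(\sigma,\delta)$-\textbf{matching-cover} if:
\begin{itemize}
\item every $(x,y)\in M(\u)$ has $(\v_y-\v_x)\cdot\u\ge\sigma$;
\item $M(-\u)$ is $M(\u)$ with its edges reversed;
\item $\E\,|M(\u)|\ge\delta n$ when $\u$ is a standard normal vector.
\end{itemize}
\end{defn}

The player builds its flow by concatenating edges of the matchings it has seen. We allow
it to do so in any way at all.
\begin{defn}
A \textbf{chained flow} over $\u_1,\ldots,\u_T$ is a finite collection of walks with
non-negative weights, in which every step traverses an edge of some $M(\u_t)$ in either
direction. Its demand graph joins the two ends of each walk with that walk's weight. It
has \textbf{unit load} if, for each vertex $x$, the steps incident to $x$ have total weight
at most one.
\end{defn}
Any flow that is feasible in a convex combination of the matchings has unit load. The
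condition is also necessary if all one knows is that each matching is routable by itself.
Indeed, suppose the vertices are the leaves of a star with unit capacities. Every matching
is routable through the center, and the concatenated flowpaths are feasible exactly when
the load is unit.

When the matchings are scaled to be routable with congestion one, Sherman's player earns a
payoff of $\Omega(\sqrt{\eps/\log n})$ from $n^{\eps}\log^{O(1)}n$ directions. We prove the
following.

\begin{theorem}\label{lower}
For infinitely many $n$ there is an embedding $V$ by $n$ unit vectors, with
$\Var(V)\ge n/2$, and a $(1/2,1/10)$-matching-cover for $V$ with the following property.
For every $T\ge\log n$ and all directions $\u_1,\ldots,\u_T$, the demands $D$ of every
chained flow of unit load satisfy
\[ \Phi(V,D)\le O\!\left(\frac{\sqrt{\log T}\,\log\log n}{\log n}\right). \]
\end{theorem}
The directions are arbitrary, so they may be correlated or chosen adaptively. With
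$T=n^\eps$ the bound is $O(\sqrt{\eps/\log n}\,\log\log n)$, which matches Sherman's
payoff up to $O(\log\log n)$. In particular, a payoff of $\Omega(1/\sqrt{\log n})$
requires $n^{\Omega(1/(\log\log n)^2)}$ directions.

As in Sherman's lower bound for the cut-matching game, the points come from a partition of
the sphere due to Feige and Schechtman. The new ingredient is to match by reflections.
All edges of one matching are then nearly parallel, so a walk has only $T$ directions in
which to move. Let $\mu$ be the uniform probability measure on $S^{d-1}$.

\begin{lemma}[\cite{FS}]\label{cells}
For $0<\gamma<\pi/2$, the sphere $S^{d-1}$ can be partitioned into $(O(1)/\gamma)^d$ cells
of equal measure, each of diameter at most $\gamma$.
\end{lemma}

Let $d$ be large and apply lemma \ref{cells} with $\gamma=1/d$. Call the cells
$C_1,\ldots,C_n$, and pick $\v_x\in C_x$. Then $\log n=O(d\log d)$, so
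$d=\Omega(\log n/\log\log n)$. The centroid of the $\v_x$ is within $1/d$ of the origin,
so $\Var(V)\ge n(1-1/d^2)\ge n/2$. For $\u\ne0$, write $\hat\u=\u/\|\u\|$.

\begin{lemma}\label{reflect}
There is a $(1/2,1/10)$-matching-cover for $V$ in which every $(x,y)\in M(\u)$ satisfies
\[ \v_y-\v_x=\lambda\hat\u+\mathbf r\qquad\text{for some }|\lambda|\le4/\sqrt d
\text{ and }\|\mathbf r\|\le2/d . \]
\end{lemma}
\begin{proof}
Let $M(\u)$ be empty when $\|\u\|<\sqrt d/2$. Of each remaining pair $\pm\u$, we treat the
vector whose first non-zero coordinate is positive, and we define $M(-\u)$ by reversing
the edges. Reversal preserves all the properties claimed.

Let $R\mathbf z=\mathbf z-2(\mathbf z\cdot\hat\u)\hat\u$ be the reflection along $\u$. It
preserves $\mu$, so the matrix with entries $n\,\mu(RC_x\cap C_y)$ is doubly stochastic. By
Birkhoff's theorem, its support contains a permutation. Hence there is a permutation $\pi$
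with $\|\v_{\pi(x)}-R\v_x\|\le2/d$ for all $x$. Take the lexicographically first such
$\pi$, and set
\[ M(\u)=\left\{(x,\pi(x))\ :\ -\frac2{\sqrt d}\le\v_x\cdot\hat\u\le-\frac1{\sqrt d}\right\}. \]
Each edge has the stated form, with $\lambda=-2\,\v_x\cdot\hat\u\in[2/\sqrt d,4/\sqrt d]$.
Its tail has negative projection on $\hat\u$, and its head has projection at least
$1/\sqrt d-2/d>0$. So $M(\u)$ is a matching. Its edges satisfy
\[ (\v_{\pi(x)}-\v_x)\cdot\u\ge\frac{\sqrt d}2\left(\frac2{\sqrt d}-\frac2d\right)\ge\frac12 . \]

Finally, let $d\to\infty$. For $\mathbf z$ drawn from $\mu$, the variable
$\sqrt d\,\mathbf z\cdot\hat\u$ tends to a standard normal $g$, and the cells have diameter
$o(1/\sqrt d)$. So $|M(\u)|/n$ tends to $\Pr[1\le g\le2]>0.13$, uniformly over
$\|\u\|\ge\sqrt d/2$. A standard normal $\u$ has $\|\u\|\ge\sqrt d/2$ with probability
$1-o(1)$, so $\E\,|M(\u)|\ge n/10$ for large $d$.
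\end{proof}

\begin{proof}[Proof of theorem \ref{lower}]
We may assume that every $\u_t$ is non-zero. Put $\theta=\sqrt{2\ln(2dT)/d}$. Call a
vertex $x$ \emph{bad} if $|\v_x\cdot\hat\u_t|>\theta+1/d$ for some $t$, and \emph{good}
otherwise. The cell of a bad vertex lies inside one of the $2T$ caps
$\{\mathbf z:\pm\mathbf z\cdot\hat\u_t\ge\theta\}$. Each cap has measure at most
$e^{-d\theta^2/2}=1/(2dT)$ (see \cite{Ball}). So at most $n/d$ vertices are bad.

Consider a walk $x_0,\ldots,x_k$ that starts at a good vertex. All points are unit
vectors, so the squared distance from the start is a \emph{linear} function of the
current point:
\[ \|\v_{x_0}-\v_{x_k}\|^2=2\,\v_{x_0}\cdot(\v_{x_0}-\v_{x_k})
=2\sum_{i=1}^k\v_{x_0}\cdot(\v_{x_{i-1}}-\v_{x_i}). \]
By lemma \ref{reflect} and the goodness of $x_0$, this is at most $k\ell$, where
\[ \ell=\frac{8(\theta+1/d)}{\sqrt d}+\frac4d=O\!\left(\frac{\sqrt{\log(dT)}}{d}\right). \]

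In a chained flow of unit load, all steps together have weight at most $n/2$. The walks
that start at good vertices therefore contribute at most $n\ell/2$ to $\En_D(V)$. The
non-trivial walks that start at bad vertices have total weight at most $n/d$, and each
spans a squared distance of at most $4$. Hence
\[ \Phi(V,D)\le\frac{n\ell/2+4n/d}{n/2}=O\!\left(\frac{\sqrt{\log(dT)}}{d}\right). \]
The function $\sqrt{\log(dT)}/d$ decreases in $d$. Substituting
$d=\Omega(\log n/\log\log n)$ and using $T\ge\log n$ completes the proof.
\end{proof}

\section{\label{CONCLUSION}Final Remarks}
The largest possible value of $\GL(G)/\EF(G)$ is now known to lie between
$\Omega(\sqrt{\log n/\log\log n})$ and $O(\sqrt{\log n})$. We lose the $\log\log n$ because
each coordinate of the torus takes $\sqrt d$ values. We do not know which end of the range
is correct.

Our certificate for $G$ has a simple form: pass to a graph $G'$ with an equivalent
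quadratic form, and route an expander flow there. The Goemans--Linial relaxation can
alternate these two steps any number of times. How much does it gain from alternating more
than once? This is close to asking for a version of the theorem of Lee and Moharrami
\cite{LM} with uniform demands.

Theorem \ref{lower} covers matchings obtained from linear projections of one embedding. It
does not cover a cut player who may choose arbitrary bisections, and it does not cover
algorithms that work with the flows inside $G$ in other ways. Extending it to arbitrary
bisections would need a new idea, because the best direction in which to cross a curved cut
changes from point to point.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon and V.~D. Milman.
$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators.
\emph{J. Comb. Theory, Ser. B}, 38(1):73--88, 1985.

\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale.
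$O(\sqrt{\log n})$ approximation to sparsest cut in $\tilde O(n^2)$ time.
In \emph{FOCS}, 2004.

\bibitem{AK} S.~Arora and S.~Kale.
A combinatorial, primal-dual approach to semidefinite programs.
\emph{J. ACM}, 63(2), 2016. Preliminary version in \emph{STOC}, 2007.

\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning.
\emph{J. ACM}, 56(2), 2009.

\bibitem{Ball} K.~Ball.
An elementary introduction to modern convex geometry.
In \emph{Flavors of Geometry}, Cambridge University Press, 1997.

\bibitem{CLP} F.~Chen, L.~Lov\'asz, and I.~Pak.
Lifting Markov chains to speed up mixing. In \emph{STOC}, 1999.

\bibitem{DKSV} N.~Devanur, S.~Khot, R.~Saket, and N.~Vishnoi.
Integrality gaps for sparsest cut and minimum linear arrangement problems.
In \emph{STOC}, 2006.

\bibitem{DHN} P.~Diaconis, S.~Holmes, and R.~Neal.
Analysis of a nonreversible Markov chain sampler.
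\emph{Ann. Appl. Probab.}, 10(3):726--752, 2000.

\bibitem{FS} U.~Feige and G.~Schechtman.
On the optimality of the random hyperplane rounding technique for max cut.
\emph{Random Struct. Algorithms}, 20(3):403--440, 2002.

\bibitem{Friedman} J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem{KM} D.~Kane and R.~Meka.
A PRG for Lipschitz functions of polynomials with applications to sparsest cut.
In \emph{STOC}, 2013.

\bibitem{KRV} R.~Khandekar, S.~Rao, and U.~Vazirani.
Graph partitioning using single commodity flows. In \emph{STOC}, 2006.

\bibitem{Kol} V.~Kolmogorov.
A simpler and parallelizable $O(\sqrt{\log n})$-approximation algorithm for sparsest cut.
arXiv:2307.00115, 2023.

\bibitem{LTW} L.~C. Lau, K.~C. Tung, and R.~Wang.
Fast algorithms for directed graph partitioning using flows and reweighted eigenvalues.
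arXiv:2306.09128, 2023.

\bibitem{LM} J.~R. Lee and M.~Moharrami.
Bilipschitz snowflakes and metrics of negative type. In \emph{STOC}, 2010.

\bibitem{LR} T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation
algorithms. \emph{J. ACM}, 46(6):787--832, 1999.

\bibitem{OpenAI} OpenAI.
Near-square-root logarithmic integrality gaps for uniform sparsest cut.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{OSVV} L.~Orecchia, L.~J. Schulman, U.~V. Vazirani, and N.~K. Vishnoi.
On partitioning graphs via single commodity flows. In \emph{STOC}, 2008.

\bibitem{RVW} O.~Reingold, S.~Vadhan, and A.~Wigderson.
Entropy waves, the zig-zag graph product, and new constant-degree expanders.
\emph{Ann. of Math.}, 155(1):157--187, 2002.

\bibitem{Sherman} J.~Sherman.
Breaking the multicommodity flow barrier for $O(\sqrt{\log n})$-approximations to sparsest
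cut. In \emph{FOCS}, 2009. arXiv:0908.1379.

\bibitem{SJ} J.~Spalding-Jamieson.
Optimal average distortion for non-expansive embeddings of Euclidean metrics into the line.
arXiv:2610.41945, 2026.

\end{thebibliography}
\end{document}
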